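\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=28mm]{geometry}

\newcommand{\G}{\bar{G}}
\newcommand{\Hb}{\bar{H}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Str}{{\rm Str}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Lie}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}

\title{On almost simple primitive groups with base size six}
\author{Claude}
\date{Autonomous unpublished manuscript}

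\begin{abstract}
A theorem of Burness lists the non-standard almost simple primitive permutation groups whose base size is exactly $6$. Apart from four sporadic examples, they have socle $E_6(q)$ or $E_7(q)$ and the point stabilizer is a parabolic subgroup with abelian unipotent radical. We give a short proof. In the difficult cases we write down at most four points whose stabilizer in the ambient algebraic group is small, and a uniform bound on fixed point ratios then supplies the rest of a base. One configuration in the octonion plane settles three of these cases and also yields the lower bound, over every finite field.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A \emph{base} for a permutation group $G \leqs {\rm Sym}(\Omega)$ is a set of points that is fixed pointwise only by the identity, and the \emph{base size} $b(G)$ is the least number of points in a base. For finite almost simple primitive groups, the behaviour of $b(G)$ is governed by the following distinction.

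\begin{defn}
Let $G \leqs {\rm Sym}(\Omega)$ be finite, almost simple and primitive, and write $G_0$ for its socle and $H$ for a point stabilizer. Then $G$ is \emph{standard} if, up to permutation isomorphism,
\begin{itemize}
\item[(i)] $G_0=A_n$ and the points are subsets or partitions of $\{1,\ldots,n\}$; or
\item[(ii)] $G_0$ is classical and the points are subspaces, or pairs of subspaces, of the natural module; or $G_0=\Sp_n(q)$ with $q$ even and $H\cap G_0=O_n^{\pm}(q)$.
\end{itemize}
All other such groups are \emph{non-standard}.
\end{defn}

Liebeck and Shalev \cite{LSh} proved the conjecture of Cameron and Kantor that non-standard groups have bounded base size. The sharp bound is $7$, attained only by ${\rm M}_{24}$ on $24$ points \cite{Bur07,BGS,BLS,BOW}; see \cite{AM} for a recent generalization to non-conjugate subgroups. Infinitely many examples with $b(G)=6$ were found by Burness, Guralnick and Saxl \cite{BGS4}, and Burness \cite[Theorem 1]{Bur18} went on to determine them all. Our purpose is to give a simpler proof of his result.

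\begin{theorem}[Burness]\label{t:main}
A finite non-standard almost simple primitive group $G$, with socle $G_0$ and point stabilizer $H$, has $b(G)=6$ in precisely the following cases:
\begin{itemize}
\item[{\rm (i)}] $(G,H)$ is $({\rm M}_{23},{\rm M}_{22})$, $({\rm Co}_3,{\rm McL}.2)$, $({\rm Co}_2,{\rm U}_6(2).2)$ or $({\rm Fi}_{22}.2,2.{\rm U}_6(2).2)$;
\item[{\rm (ii)}] $G_0=E_7(q)$ and $H=P_7$;
\item[{\rm (iii)}] $G_0=E_6(q)$ and $H=P_1$ or $P_6$.
\end{itemize}
\end{theorem}

We start from the same point as \cite{Bur18}. A non-standard group with alternating or classical socle has $b(G)\leqs 5$ by \cite{BGS,Bur07}, and the groups with sporadic socle and $b(G)=6$ are those in (i) by \cite{BOW}. For exceptional groups, \cite{BLS} gives $b(G)\leqs 6$ and confines equality to the socles $F_4(q)$, $E_6^{\pm}(q)$ and $E_7(q)$. The problem is to decide between $5$ and $6$ for these groups.

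In \cite{Bur18} this is done by showing that five random points form a base with positive probability. For large $H$ that requires accurate fixed point ratios for many conjugacy classes. They are obtained from Green functions and from a detailed study of class fusion, and several groups are handled by computer.

We choose the first few points by hand instead. For example, if $G_0=F_4(q)$ or $E_6(q)$ then no nontrivial element has fixed point ratio above $1/(q^4-q^2+1)$, so four points whose stabilizer has order at most $q\,|\SL_2(q)|=q^4-q^2$ extend to a base of size five. The factor $q$ absorbs all field and graph automorphisms. It therefore suffices to find four rational points whose stabilizer in the algebraic group is $\SL_2$. Two constructions, Lemmas \ref{l:plane} and \ref{l:d4}, deal in this way with the subgroups $B_4$ and $D_4.S_3$ of $F_4$, and $P_{1,6}$, $T_1D_5$, $T_2D_4.S_3$ and $F_4$ of $E_6$, including all twisted forms. The first also gives the lower bound in (ii) and (iii). For $E_7$, two or three chosen points are enough. Random points are used for the small subgroups, where crude estimates suffice.

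\begin{remk}
Like \cite{Bur18}, we quote the general fixed point ratio bounds of Lawther, Liebeck and Seitz \cite{LLS}, the known lists of maximal subgroups, and known class sizes. We need no refinement of these bounds and no machine computation. On the other hand, our method does not recover the asymptotic result on random bases in \cite[Corollary 2]{Bur18}.
\end{remk}

\begin{remk}
Several ingredients are borrowed. The passage between stabilizers in algebraic and finite groups is taken from \cite{BGS4}, which also treats centralizers of involutions in the spirit of Lemma \ref{l:reg}. The lower bound was first obtained there and in \cite{BLS}, with separate arguments for $q=2$. The counting for small subgroups is a variant of the method of \cite{LSh}, as used in \cite{BLS,Bur18}. The fact that a quadrangle in the octonion plane has stabilizer $G_2$ is classical (see \cite{Fau}), and the use of a suborbit of odd length in Lemma \ref{l:spor} is a familiar device.
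\end{remk}

Our notation for simple groups and parabolic subgroups is that of \cite{Bur18}; in particular $E_6^{+}=E_6$ and $E_6^{-}={}^2E_6$. We write $\fpr(x)$ for the proportion of points of $\Omega$ fixed by $x$, $T_i$ for a torus of dimension $i$, $U_\alpha$ for a root subgroup and $\Lie(X)$ for the Lie algebra of $X$. Standard facts on algebraic groups and the Lang--Steinberg theorem can be found in \cite{MT}.

\section{Preliminaries}\label{s:prel}

\subsection{Completing a base}

The following reduction is contained in \cite[Theorems 3 and 4]{BLS}.

\begin{thm}\label{t:bls}
Let $G$ be an almost simple primitive group whose socle $G_0$ is exceptional of Lie type. Then $b(G)\leqs 6$. Moreover $b(G)\leqs 5$, except possibly in cases {\rm (ii)} and {\rm (iii)} of Theorem \ref{t:main} and in the following cases:
\begin{itemize}
\item[{\rm (a)}] $G_0=E_6(q)$ and $H=P_{1,6}$;
\item[{\rm (b)}] $G_0=F_4(q)$, $E_6^{\e}(q)$ or $E_7(q)$, and $H$ is non-parabolic.
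\end{itemize}
\end{thm}

From now on $G_0$ is $F_4(q)$, $E_6^\e(q)$ or $E_7(q)$, where $q=p^f$ with $p$ prime. Write $G_0=(\G_\s)'$, where $\G$ is a simple algebraic group of adjoint type over $k=\bar{\F}_p$ and $\s$ is a Steinberg endomorphism. Set $H_0=H\cap G_0$ and $H_1=H\cap \G_\s$. We use the following parts of \cite[Theorems 1 and 2]{LLS}.

\begin{thm}\label{t:lls}
Let $1\ne x\in G$.
\begin{itemize}
\item[{\rm (i)}] We have $\fpr(x)\leqs 1/(q^4-q^2+1)$ if $G_0=F_4(q)$ or $E_6(q)$, and $\fpr(x)\leqs 1/(q^6-q^3+1)$ if $G_0={}^2E_6(q)$.
\item[{\rm (ii)}] Suppose $H$ is non-parabolic. Then $\fpr(x)\leqs 2q^{-12}$ if $G_0=E_7(q)$, and $\fpr(x)\leqs 2q^{-6}$ if $G_0=E_6^\e(q)$ and $x$ is a long root element.
\end{itemize}
\end{thm}

Define
\[
m=\begin{cases} q^3-q & \text{if $G_0=F_4(q)$ or $E_6(q)$,}\\ q^5-q^2 & \text{if $G_0={}^2E_6(q)$,}\\ q^{11} & \text{if $G_0=E_7(q)$.}\end{cases}
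\]

\begin{lem}\label{l:key}
In cases {\rm (a)} and {\rm (b)} of Theorem \ref{t:bls}, suppose that the pointwise stabilizer $K$ of some $j\leqs 4$ points satisfies $|K\cap \G_\s|\leqs m^{5-j}$. Then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
Put $c=q/2$ if $G_0=E_7(q)$ and $c=q$ otherwise. Since $2f\leqs q$ we have $|\Aut(G_0):\G_\s|\leqs c$, so $|K|\leqs (cm)^{5-j}$. By Theorem \ref{t:lls}, every nontrivial element has fixed point ratio at most $1/cm$. So the probability that $5-j$ random points are all fixed by some nontrivial element of $K$ is at most $(|K|-1)/(cm)^{5-j}<1$.
\end{proof}

If $H_1$ lies in a $\s$-stable subgroup $\Hb$ of $\G$, then it is enough to find $j$ conjugates of $\Hb$ under $G_0$ whose intersection has at most $m^{5-j}$ elements fixed by $\s$. We may replace $(G,H)$ by a conjugate under $\Aut(G_0)$. By Lang--Steinberg, when $\Hb$ is self-normalizing, the $\G_\s$-classes of its $\s$-stable conjugates correspond to the $\s$-classes in $\Hb/\Hb^0$. In particular, if $\Hb$ is also connected then we may work with any $\s$-stable conjugate.

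\subsection{The Albert algebra}

Let $\Oc$ be the split octonion algebra over $k$, with norm $n$, trace ${\rm tr}$ and conjugation $x\mapsto\bar x$. The Albert algebra $J=k^3\oplus\Oc^3$ is determined by its identity $\one=(1,1,1;0,0,0)$ and its cubic norm
\[
N(\xi_1,\xi_2,\xi_3;x_1,x_2,x_3)=\xi_1\xi_2\xi_3+\xi_1n(x_1)+\xi_2n(x_2)-\xi_3n(x_3)+{\rm tr}(x_1x_2x_3).
\]
(These signs avoid an exception in characteristic $3$.) Write $J=ke_1\oplus ke_2\oplus ke_3\oplus J_1\oplus J_2\oplus J_3$ for the coordinate decomposition, which is orthogonal for the trace bilinear form. A nonzero element has \emph{rank one} if all partial derivatives of $N$ vanish there, and it is a \emph{primitive idempotent} if in addition its trace $\xi_1+\xi_2+\xi_3$ is $1$. For $x,y\in\Oc$, the elements
\[
r(x,y)=(-n(y),-n(x),1;\,x,y,\overline{xy}),\qquad r'(x)=(1,n(x),0;\,0,0,x)
\]
have rank one. A \emph{frame} is an ordered triple of pairwise orthogonal primitive idempotents, such as $(e_1,e_2,e_3)$. The following standard facts hold in every characteristic; see \cite{Fau,GPR,SV}, and \cite{Loos} for (A5). All the groups and actions are defined over $\F_p$.

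\begin{itemize}
\item[(A1)] The group $\Str(J)$ of linear maps preserving $N$ up to a nonzero scalar has type $T_1E_6$. Its quotient $E$ by the scalars is the adjoint group $E_6$. The lines spanned by rank one elements form the variety $E/P_1$, of dimension $16$. Taking the inverse of the adjoint for the trace form induces an involutory graph automorphism $\tau$ of $E$. For distinct $i,j\leqs 3$, the stabilizer of $\la e_i\ra$ and $e_j^\perp$ is a parabolic subgroup $P_{1,6}$, while that of $\la e_i\ra$ and $e_i^\perp$ is a Levi subgroup $T_1D_5$.
\item[(A2)] The stabilizer of $\one$ in $\Str(J)$ is $F=\Aut(J)$, of type $F_4$. We identify it with its image $C_E(\tau)$, which is self-normalizing in $E$. It is transitive on primitive idempotents, with stabilizer $B_4$, and on frames. The stabilizer $D$ of $(e_1,e_2,e_3)$ is a simply connected $D_4$ generated by long root subgroups, and the stabilizer of $\{e_1,e_2,e_3\}$ is $M=N_F(D)=D.S_3$.
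\item[(A3)] If the roots $\lambda_i$ of the characteristic polynomial $N(\lambda\one-x)$ of $x\in J$ are distinct, then $x=\sum\lambda_if_i$ for a unique frame $(f_1,f_2,f_3)$.
\item[(A4)] In $\Aut(\Oc)=G_2$, the pointwise stabilizer of a quaternion subalgebra is $\SL_2$.
\item[(A5)] The variety $E_7/P_7$ contains $J$ as a dense open subset. It has a point $\infty$ whose stabilizer is $J\rtimes\Str(J)$, acting on $J$ by affine maps. The span of a frame has closure $(\mathbb{P}^1)^3$, containing $\infty=(\infty,\infty,\infty)$, on which a subgroup $A_1^3$ acts by independent M\"obius transformations.
\end{itemize}

Let $\s_0$ be the standard $q$-power Frobenius map, composed with $\tau$ if $G_0={}^2E_6(q)$. Unless we say otherwise, $\s=\s_0$.

Let $a$ and $b$ be the off-diagonal matrix units in a subalgebra ${\rm M}_2(\F_p)$ of $\Oc(\F_p)$. They have norm $0$ and generate a quaternion algebra. Thus $e_4=-r(1,1)$ and $e_5=r(a,b)$ are primitive idempotents defined over $\F_p$. For $1\leqs i\leqs 5$, let $R_i$ be the stabilizer of $\la e_i\ra$ in $E$ and set $L_i=R_i\cap\tau(R_i)$. Note that $\tau(R_i)$ is the stabilizer of $e_i^\perp$.

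\begin{lem}\label{l:plane}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] $R_1\cap R_2\cap R_3\cap R_4=\Aut(\Oc)$, acting on each octonion coordinate.
\item[{\rm (ii)}] $L_1\cap L_2\cap R_4\cap R_5$ is a subgroup $\SL_2$ of $F$, with $q^3-q$ elements fixed by $\s_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Clearly $\Aut(\Oc)$ fixes the four lines. Conversely, suppose $g\in\Str(J)$ fixes them, and scale $g$ so that it fixes $r(1,1)$. For $\{i,j,l\}=\{1,2,3\}$, the quadratic form $\partial N/\partial\xi_i$ has radical $ke_i+J_j+J_l$. Intersecting these radicals in pairs, we see that $g$ preserves each $J_i$, and so induces a linear map $g_i$ on $\Oc$. Since $g$ fixes $r(1,1)$, it fixes each $e_i$ and $g_i(1)=1$. Since $g$ preserves rank, it sends $r(x,y)$ to $r(g_1(x),g_2(y))$, whence
\[
g_1(x)g_2(y)=\overline{g_3(\overline{xy})}\quad\text{for all $x,y\in\Oc$.}
\]
Taking $y=1$ and then $x=1$ shows that $g_1=g_2$ is the map $z\mapsto\overline{g_3(\bar z)}$. So $g_1$ is an automorphism. It therefore commutes with conjugation, and $g_3=g_1$.

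(ii) If $g\in L_1\cap L_2$ then $\tau(g)$ fixes $\la e_1\ra$ and $\la e_2\ra$. It therefore fixes the kernel $e_3^\perp$ of $\partial^2N/\partial\xi_1\partial\xi_2=\xi_3$, so $g\in R_3$. By (i), the intersection is the subgroup of $\Aut(\Oc)$ fixing $a$ and $b$. Now apply (A4).
\end{proof}

\section{Parabolic actions}\label{s:para}

\begin{prop}\label{p:lower}
The groups in parts {\rm (ii)} and {\rm (iii)} of Theorem \ref{t:main} have base size $6$.
\end{prop}

\begin{proof}
By Theorem \ref{t:bls} it suffices to show that $b(G_0)>5$. Applying a graph automorphism if necessary, we may assume $\Omega=X_\s$, where $X=E/P_1$ or $E_7/P_7$. Let $Z$ be the set of tuples in $X^5$ fixed by some nontrivial connected unipotent subgroup of $\G$. We claim that $Z=X^5$.

First, $Z$ is closed. Indeed, let $B$ be a Borel subgroup with unipotent radical $U$. The set of $\omega\in X^5$ with $\dim U_\omega>0$ is closed and $B$-invariant, and $Z$ is the union of its $\G$-translates. This union is closed because $\G/B$ is complete.

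Let $X=E/P_1$. By Lemma \ref{l:plane}(i), the orbit of $(\la e_1\ra,\ldots,\la e_4\ra)$ has dimension $78-14=\dim X^4$, so it is dense. The points $\la r(x,y)\ra$ are dense in $X$. Any $x,y\in\Oc$ generate the subalgebra spanned by $1,x,y,xy$, and this is a quaternion algebra for $(x,y)$ in a nonempty open set. For such a pair, (A4) gives a subgroup $\SL_2$ fixing $e_1,\ldots,e_4$ and $r(x,y)$. So $Z$ is dense and the claim holds.

Let $X=E_7/P_7$. The triple $(\infty,0,\one)$ has stabilizer $F$, so its orbit has dimension $133-52=\dim X^3$ and is dense. By (A2) and (A3), the $F$-conjugates of elements of $\la e_1,e_2,e_3\ra$ are dense in $J$. It is therefore enough to show that $(\infty,0,\one,y,z)\in Z$ for $y\in\la e_1,e_2,e_3\ra$ and $z\in J$. If $z$ has octonion coordinates $z_1,z_2,z_3$, then $\one$, $y$ and $z$ lie in the span of the five rank one elements
\[
e_1,\quad e_2,\quad e_3,\quad r(z_1,z_2),\quad r'(z_3-\overline{z_1z_2}).
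\]
By the previous paragraph, a nontrivial connected unipotent subgroup of $\Str(J)$ fixes the five corresponding lines. It then fixes their span pointwise, and it fixes $0$ and $\infty$. This proves the claim.

Now take any five points of $\Omega$. The identity component of their stabilizer in $\G$ is $\s$-stable and is not a torus. So it has a $\s$-stable Borel subgroup whose unipotent radical $V$ is nontrivial. Then $V_\s$ is a subgroup of $G_0$ of order $q^{\dim V}>1$ fixing all five points.
\end{proof}

\begin{prop}\label{p:p16}
If $G_0=E_6(q)$ and $H=P_{1,6}$, then $b(G)\leqs 5$.
\end{prop}

\begin{proof}
Identify $\Omega$ with the set of $\s$-stable parabolic subgroups of $E$ of type $P_{1,6}$. Two of these are $R_1\cap\tau(R_2)$ and $R_2\cap\tau(R_1)$, which meet in $L_1\cap L_2$. Choose a third inside $R_4$ and a fourth inside $R_5$, and apply Lemmas \ref{l:plane}(ii) and \ref{l:key}.
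\end{proof}

\section{Non-parabolic actions}\label{s:nonpara}

It remains to prove that $b(G)\leqs 5$ when $H$ is non-parabolic. The possibilities for $H$ are read off from Craven's tables \cite{Cr} for $F_4(q)$ and $E_6^\e(q)$. For $E_7(q)$ they follow from \cite[Theorem 8]{LS03} and the accompanying discussion, together with \cite{LSS} and, for $q=2$, \cite{BBR}; see also \cite[Theorem 1.1]{Cr7}.

\begin{thm}\label{t:max}
Up to conjugacy in $\Aut(G_0)$, one of the following holds.
\begin{itemize}
\item[{\rm (a)}] $H_1\leqs\G_\theta$, where $\theta$ is a Steinberg endomorphism and $\theta^\ell=\s$ for a prime $\ell$.
\item[{\rm (b)}] $H_1\leqs\Hb_\s$, where $\Hb$ is a $\s$-stable subgroup in Table \ref{tab:max}. If $\Hb$ has a factor $D_4$, then this is conjugate to $D$, and its $\s$-fixed points have type $D_4(q)$ or ${}^3D_4(q)$.
\item[{\rm (c)}] $H$ is almost simple and $(G_0,{\rm soc}(H))$ is one of
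\[
(F_4(3),{}^3D_4(2)),\quad (F_4(2),{\rm L}_4(3)),\quad ({}^2E_6(2),\Omega_7(3)),\quad ({}^2E_6(2),{\rm Fi}_{22}).
\]
\item[{\rm (d)}] $H$ is \emph{small}, meaning that it satisfies the bound in Table \ref{tab:max}.
\end{itemize}
\end{thm}

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{lll}\hline
G_0 & \Hb & \text{small}\\ \hline
E_7(q) & A_1D_6,\ A_7.2,\ T_1E_6.2,\ A_1F_4 & |H_1|\leqs q^{44}\\
E_6^\e(q) & F_4,\ T_1D_5,\ T_2D_4.S_3,\ A_2^3.S_3,\ A_1A_5,\ C_4\,(p\ne2) & |H_0|\leqs q^{24}\\
F_4(q) & B_4,\ D_4.S_3,\ A_2\tilde A_2.2,\ A_1C_3\,(p\ne 2),\ A_1G_2\,(p\ne2),\ C_2^2.2\,(p=2) & |H_0|\leqs q^{14}\\ \hline
\end{array}
\]
\caption{The subgroups in Theorem \ref{t:max}}\label{tab:max}
\end{table}

\begin{lem}\label{l:reg}
If Theorem \ref{t:max}{\rm (a)} holds, or if $\Hb=A_1C_3$, $A_1A_5$ or $C_4$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
Set aside for the moment the case $\Hb=A_1A_5$ with $p=2$. We may then assume that $H_1$ is fixed pointwise by an endomorphism $\theta$ that preserves two opposite $\s$-stable Borel subgroups $TU$ and $TU^-$. For the three named subgroups, $\theta$ is conjugation by the element of $T$ on which every simple root takes the value $-1$, composed with the standard graph automorphism in the case of $C_4$.

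An element of $U$ is regular if its coordinates at the simple roots are all nonzero. It then lies in a unique Borel subgroup and, as $\G$ is adjoint, its centralizer lies in $U$. We claim that $\theta(u)u^{-1}$ is regular for some $u\in U_\s$. The simple root coordinates are additive, and by Lang--Steinberg every $\s$-fixed choice of them occurs in $U_\s$. For the named subgroups, take them all to be $1$. In case (a), treat each $\theta$-orbit of simple roots separately. If it is a single $\s$-orbit, choose a $\s$-fixed coordinate vector $x$ with $\theta(x)\ne x$; then $\theta(x)-x$ is $\s$-fixed and nonzero, so it has no zero entry. Otherwise the orbit consists of two roots, each fixed by $\s$, and we choose $x=(1,0)$. This proves the claim.

Now $H_1\cap uH_1u^{-1}$ centralizes $\theta(u)u^{-1}$, so it lies in $U$. In the same way, $H_1$ meets another conjugate inside $U^-$. These three conjugates intersect trivially, and Lemma \ref{l:key} applies.

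If $p=2$ then $A_1A_5$, generated by the root subgroups of even height, fixes the element $h\in\Lie(T)$ on which every simple root takes the value $1$. Take $u$ with all simple root coordinates $1$ and repeat the argument with ${\rm Ad}(u)h-h$ in place of $\theta(u)u^{-1}$. This is a regular nilpotent element of $\Lie(U)$, so its centralizer again lies in $U$.
\end{proof}

For small subgroups we apply Lemma \ref{l:key} to four random points. The expected order of their stabilizer in $G\cap\G_\s$ is
\[
\mu=\sum_{x\in G\cap\G_\s}\fpr(x)^4,
\]
so $b(G)\leqs 5$ whenever $\mu<m+1$. Recall that $\fpr(x)=|x^{G_0}\cap H|/|x^{G_0}|$. Hence if $C\subseteq G$ is a union of $G_0$-classes, each of size at least $B$, and $|C\cap H|\leqs A$, then for $j\geqs 1$
\begin{equation}\label{e:ab}
\sum_{x\in C}\fpr(x)^j=\sum_{x\in C\cap H}\fpr(x)^{j-1}\leqs A^j/B^{j-1}.
\end{equation}

\subsection{$G_0=E_7(q)$}

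If $H$ is small then Lemma \ref{l:key} applies with $j=1$. In the remaining cases we need two conjugates of $\Hb$ with at most $q^{33}$ common $\s$-fixed elements, or three with at most $q^{22}$.

\begin{lem}
If $G_0=E_7(q)$ and $\Hb=A_1D_6$ or $A_7.2$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
Choose a maximal torus $T$ of $\Hb$ on which $\s$ acts as $t\mapsto t^{\e q}$, where $\e=-$ if $\Hb_\s$ has type ${}^2A_7(q)$ and $\e=+$ otherwise. Then $\s$ centralizes the Weyl group $W$, and since $\G_\s=G_0T_\s$, every element of $W$ has a representative in $G_0$. If $\bar K$ is an intersection of $W$-conjugates of $\Hb$, then $\bar K^0$ is reductive, its roots are those common to the conjugates, and $\bar K=\bar K^0N_{\bar K}(T)$.

The group $A_1D_6$ is the normalizer of $\la U_\alpha,U_{-\alpha}\ra$ for a root $\alpha$. Take the three conjugates given by the simple roots of a subsystem $A_3$. Their common roots are those orthogonal to this $A_3$, so $\bar K^0=A_3A_1T_3$. An element of $W$ that preserves the three simple roots up to sign either fixes all of them or negates all of them. In the first case it lies in the Weyl group of $\bar K^0$. Thus $|\bar K_\s|\leqs 2q^{21}\leqs q^{22}$.

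The group $A_7.2$ has roots $\varepsilon_i-\varepsilon_j$ with $1\leqs i\ne j\leqs 8$, and it corresponds to $\{\pm1\}\times S_8\leqs W$. Intersect it with its conjugate under the reflection in the root $\frac12(\varepsilon_1+\cdots+\varepsilon_4-\varepsilon_5-\cdots-\varepsilon_8)$. Then $\bar K^0=A_3^2T_1$ and $N_{\bar K}(T)/T\leqs\{\pm1\}\times(S_4\wr S_2)$. Therefore
\[
|\bar K_\s|\leqs 4(q-\e)|\SL_4^\e(q)|^2\leqs q^{33},
\]
since $|\SL_4^\e(q)|<q^{15}$ and $|\SL_4^\e(2)|\leqs 25920$.
\end{proof}

\begin{lem}
If $G_0=E_7(q)$ and $\Hb=T_1E_6.2$ or $A_1F_4$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
We use (A5). Since $J(\F_q)$ contains the Jordan algebra of $3\times3$ matrices over $\F_q$, it has an element $y$ with irreducible characteristic polynomial. Write $y=\sum y_if_i$ as in (A3). The $y_i^2$ are conjugate of degree $3$ over $\F_q$, so they are distinct and lie outside $\F_q$. Let $g\in G_0$ be the translation by $y$, and set $\bar K=\Hb\cap g\Hb g^{-1}$.

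The group $T_1E_6.2$ is the stabilizer of $\{0,\infty\}$. Its two classes of $\s$-stable conjugates are represented by the stabilizers of pairs $\{s\one,t\one\}$, where $s\ne t$ either lie in $\F_q$ or are conjugate in $\F_{q^2}$. In both cases $(s-t)^2\in\F_q$. The four points $s\one$, $t\one$, $s\one+y$, $t\one+y$ lie in the copy of $(\mathbb{P}^1)^3$ given by the frame $(f_1,f_2,f_3)$. Their $i$th coordinates are distinct, with cross-ratio
\[
\lambda_i=y_i^2/(y_i^2-(s-t)^2).
\]
So $A_1^3$ moves these points to $\infty$, $0$, $\one$ and $\sum\lambda_if_i$. The $\lambda_i$ are distinct, so by (A2) and (A3) the pointwise stabilizer is a conjugate of $D$. It has index at most $4$ in $\bar K$, whence $|\bar K_\s|\leqs 4q^{28}\leqs q^{33}$.

The group $A_1F_4$ is generated by $F$ and the diagonal of $A_1^3$. It acts on the curve $\Gamma=k\one\cup\{\infty\}$ as ${\rm PGL}_2(k)$, with kernel $F$. Now $\bar K$ preserves $\Gamma$ and $g\Gamma$, which meet only in $\infty$. So its elements are the maps $x\mapsto\lambda h(x)+\nu\one$, where $\lambda\in k^\times$, $\nu\in k$, $h\in F$ and $\lambda h(y)\in y+k\one$. By (A3), such an $h$ permutes the $f_i$, and if it fixes each of them then $\lambda=1$. So $\bar K$ has a subgroup $\mathbb{G}_a\times D_4$ of index at most $6$, and $|\bar K_\s|\leqs 6q^{29}\leqs q^{33}$.
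\end{proof}

\subsection{$G_0=F_4(q)$}\label{ss:f4}

\begin{lem}\label{l:b4}
If $G_0=F_4(q)$ and $\Hb=B_4$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
By (A2) and Lang--Steinberg, $e_1,e_2,e_4,e_5$ lie in one $F_4(q)$-orbit. Their stabilizers are the groups $F\cap L_i$, so Lemmas \ref{l:plane}(ii) and \ref{l:key} apply.
\end{proof}

We now give our second construction. Let $T$ be an $\F_p$-split maximal torus of $D$ and let $\alpha_0,\ldots,\alpha_3$ be simple roots of $D$, with $\alpha_0$ at the central node. Let $U$ be the corresponding maximal unipotent subgroup of $D$, and set $A=\la U_{\alpha_0},U_{-\alpha_0}\ra\cong\SL_2$. The short roots of $F$ form three orbits under the Weyl group of $D$. Their dominant members are the fundamental weights $\beta_1,\beta_2,\beta_3$ of $D$ corresponding to $\alpha_1,\alpha_2,\alpha_3$. Triality is induced by an element $\rho\in N_F(T)$ of order $3$, defined over $\F_p$. It permutes the $\beta_i$ cyclically, and likewise $e_1,e_2,e_3$.

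Normalize short roots to have length $1$. Then $\beta_i+\gamma$ has squared length at least $3$, and so is not a root, whenever $\gamma$ is some $\beta_j$, a positive root of $D$, or $-\alpha_0$. Hence $V=U_{\beta_1}U_{\beta_2}U_{\beta_3}$ is an abelian group centralized by $U$ and $A$. Let $v\in V$ be the product of the three $\la\rho\ra$-conjugates of a nontrivial element of $U_{\beta_1}(\F_p)$, and define $v'$ in the same way from $-\beta_1$. Both $v$ and $v'$ commute with $\rho$.

\begin{lem}\label{l:d4}
We have $D\cap vMv^{-1}\cap v'Mv'^{-1}=A$ and $\la D,vDv^{-1}\ra=F$.
\end{lem}

\begin{proof}
The group $S=D\cap vMv^{-1}$ contains $U$ and $A$. The group $V\cap M$ is closed and normalized by $T$, so it is a product of short root subgroups, and is therefore trivial. For $t\in T$ we have $v^{-1}tvt^{-1}\in V$, so $t\in S$ if and only if $t$ centralizes $v$. Thus $S\cap T=\bigcap_i\ker\beta_i=A\cap T$.

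Suppose $S$ is not contained in the parabolic subgroup $P=\la U,A,T\ra$. By the Bruhat decomposition, $S$ contains an element of $N_D(T)$ outside $AT$. After multiplying by an element of $A$, we may assume that its image $w\ne1$ in the Weyl group satisfies $w^{-1}\alpha_0>0$. Then $w^{-1}\alpha_i<0$ for some $i\geqs1$, so $S$ contains $\la U_{\alpha_i},U_{-\alpha_i}\ra$. This contradicts $S\cap T=A\cap T$. Hence $S=R_u(P)A$. Similarly, $D\cap v'Mv'^{-1}=R_u(P^-)A$ for the opposite parabolic $P^-$, and these two groups meet in $A$.

The connected group $\la D,vDv^{-1}\ra$ contains $T$ and is larger than $D$, since $v\notin M$. So it contains a short root subgroup. It is normalized by $N_D(T)$ and $\rho$, so it contains them all and is equal to $F$.
\end{proof}

By Lang--Steinberg, $\rho\s_0$ is conjugate to $\s_0$. So for $G_0=F_4(q)$ or $E_6^\e(q)$ we may take $\s$ to be either $\s_0$ or $\rho\s_0$, and then $D_\s$ has type $D_4(q)$ or ${}^3D_4(q)$, respectively. With either choice, $v,v'\in G_0$ and $|A_\s|=q^3-q$.

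\begin{lem}\label{l:f4d4}
If $G_0=F_4(q)$ and $\Hb=D_4.S_3$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
We may take $\Hb=M$ and $\s\in\{\s_0,\rho\s_0\}$. By Lemma \ref{l:d4}, $A$ has index at most $6$ in $M\cap vMv^{-1}\cap v'Mv'^{-1}$. Since $6(q^3-q)\leqs m^2$, Lemma \ref{l:key} applies with $j=3$.
\end{proof}

\begin{lem}
Let $G_0=F_4(q)$. If $H$ is small, or $\Hb=A_1G_2$, $A_2\tilde A_2.2$ or $C_2^2.2$, or $q=3$ and $H={}^3D_4(2).3$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
In each case $|H_0|\leqs q^{21}$. We claim that $H_0$ has at most $q^{14}$ elements of order $p$. This is trivial if $H$ is small, and for ${}^3D_4(2).3$ it can be read off from \cite{Atlas}. By Steinberg's formula, the finite groups of type $A_1G_2$ and $A_2\tilde A_2$ have $q^{14}$ and $q^{12}$ unipotent elements, which settles the case where $p$ is odd. Let $p=2$. An involution in the outer coset of $A_2\tilde A_2.2$ is determined, up to a centre of order $3$, by the graph automorphisms it induces on the two factors. So there are at most $3(q^2(q^3+1))^2\leqs q^{12}$ of these. Finally, $x^2=1$ has $I(q)=q^6+q^4-q^2$ solutions in $\Sp_4(q)$. So it has $I(q)^2+|\Sp_4(q)|$ solutions in $\Sp_4(q)\wr S_2$, and $I(q^2)+|\Sp_4(q^2):\Sp_4(q)|$ in $\Sp_4(q^2).2$. Both numbers are less than $q^{14}$, proving the claim.

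By \cite{Shin,Sho}, the nontrivial elements $x\in G_0$ are of three kinds.
\begin{itemize}
\item[(1)] If $\dim x^{\G}=16$, then $x$ is a long root element, a short root element with $p=2$, or an involution with centralizer $B_4$. There are fewer than $3q^{16}$ such elements, and exactly $139230$ if $q=2$.
\item[(2)] If $\dim x^{\G}=22$, then $x$ has order $p$ and $|x^{G_0}|>q^{22}/3$.
\item[(3)] Otherwise $|x^{G_0}|>q^{28}$.
\end{itemize}
By Theorem \ref{t:lls}(i), the elements in (1) contribute less than $4.9$ to $\mu$. Applying \eqref{e:ab} to (2) and (3), and including the identity, we get
\[
\mu<1+4.9+27q^{-10}+1<7\leqs m+1.\qedhere
\]
\end{proof}

\subsection{$G_0=E_6^\e(q)$}

\begin{lem}
If $G_0=E_6^\e(q)$ and $\Hb=T_1D_5$ or $T_2D_4.S_3$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
In the first case take $\Hb=L_1$. As in Lemma \ref{l:b4}, the groups $L_1,L_2,L_4,L_5$ are conjugate under $F_4(q)\leqs G_0$, so Lemmas \ref{l:plane}(ii) and \ref{l:key} apply.

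In the second case take $\Hb=N_E(D)$ and $\s\in\{\s_0,\rho\s_0\}$. By Lemma \ref{l:d4}, $\Hb\cap v\Hb v^{-1}$ normalizes $F$ and so lies in $F$. Hence $\Hb\cap v\Hb v^{-1}\cap v'\Hb v'^{-1}$ is the group considered in Lemma \ref{l:f4d4}, and we conclude as before.
\end{proof}

\begin{lem}
If $G_0=E_6^\e(q)$ and $\Hb=F_4$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
Take $\Hb=F$, the stabilizer of $\la\one\ra$. Given scalars with $\lambda_1\lambda_2\lambda_3=1$, let $s$ multiply $e_i$ by $\lambda_i^2$ and $J_i$ by $\lambda_i^{-1}$, for $i=1,2,3$. Then $s$ preserves $N$, so its image in $E$ lies in $G_0$ whenever $s$ is fixed by $\s$. Also $\tau$ inverts $s$, and $\rho$ permutes the $\lambda_i$ cyclically. The group $S=F\cap sFs^{-1}$ is the stabilizer in $F$ of $\la x\ra$, where $x=\sum\lambda_i^2e_i$.

Suppose the $\lambda_i^2$ are distinct. Since $N(x)=1$, each element of $S$ multiplies $x$ by a cube root of unity. So (A3) gives $D\leqs S\leqs M$ and $|S:D|\leqs3$. If $S\ne D$, then the $\lambda_i^2$ form a coset of the group of cube roots of unity and have product $1$, so $\lambda_i^6=1$. By Lemma \ref{l:d4}, the group
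\[
\bar K=S\cap vSv^{-1}\cap v'Sv'^{-1}
\]
satisfies $\bar K\cap D\leqs A$. It is an intersection of four conjugates of $F$.

If $(\e,q)\ne(-,2)$, take $\s=\rho\s_0$. Choose $\lambda\in k$ of order $q^2+\e q+1$, which is odd and greater than $q+1$, and let the $\lambda_i$ be $\lambda,\lambda^{\e q},\lambda^{q^2}$, ordered so that $\s$ fixes $s$. The $\lambda_i^2$ are distinct and $\lambda^6\ne1$, so $S=D$ and $|\bar K_\s|\leqs q^3-q\leqs m$. If $(\e,q)=(-,2)$, take $\s=\s_0$ and let the $\lambda_i$ be the three cube roots of unity. Then $\s$ fixes $s$ and $|\bar K_\s|\leqs 18<28=m$. In both cases Lemma \ref{l:key} applies.
\end{proof}

\begin{lem}
Let $G_0=E_6^\e(q)$. If $H$ is small or $\Hb=A_2^3.S_3$, then $b(G)\leqs 5$.
\end{lem}

\begin{proof}
By \cite{FJ} and \cite[Table 22.2.3]{LSbook}, the nontrivial elements $x\in\G_\s$ are of three kinds.
\begin{itemize}
\item[(1)] There are $(q^4+1)(q^6+\e q^3+1)(q^{12}-1)<\frac54q^{22}$ long root elements.
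\item[(2)] If $\dim x^{\G}=32$, then $x$ is unipotent of type $A_1^2$ or semisimple with centralizer $T_1D_5$. Here $|x^{G_0}|>q^{33}/(q-\e)$, and a lift of $x$ has an eigenspace of dimension at least $16$ on $J$.
\item[(3)] Otherwise $\dim x^{\G}\geqs40$ and $|x^{G_0}|>q^{39}$.
\end{itemize}

We claim that each coset of $H_0$ in $H_1$ contains at most $q^{24}$ elements of kind (2). This is trivial if $H$ is small. If $\Hb=A_2^3.S_3$ then $|(\Hb^0)_\s|<q^{24}$, so it suffices to show that no $x\in\Hb\setminus\Hb^0$ is of this kind. If $x$ permutes the factors cyclically, then it does the same to the three $9$-dimensional $\Hb^0$-summands of $J$, so its eigenspaces have dimension at most $9$. If $x$ induces a transposition, then it interchanges the $27$-dimensional summands in $\Lie(\G)=\Lie(\Hb^0)\oplus Y\oplus Y^*$. The span of $Y$ and the six root spaces of a factor moved by $x$ then meets its image under $x$ trivially, so $\dim x^{\G}\geqs33$. This proves the claim.

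In both cases $|H_1|\leqs 6q^{24}$. Apply Theorem \ref{t:lls}(ii) to (1), apply \eqref{e:ab} to (2) one coset of $G_0$ at a time, and apply \eqref{e:ab} to (3). This gives
\[
\mu<1+20q^{-2}+(3,q-\e)(1-\e/q)^3+6^4q^{-21}.
\]
The right hand side is less than $7$ if $\e=+$ and less than $17$ if $\e=-$. So $\mu<m+1$.
\end{proof}

\subsection{$G_0=F_4(2)$ or ${}^2E_6(2)$}

Three subgroups from Theorem \ref{t:max}(c) are left. The numerical information below is taken from \cite{Atlas}.

\begin{lem}\label{l:spor}
If ${\rm soc}(H)={\rm L}_4(3)$, $\Omega_7(3)$ or ${\rm Fi}_{22}$ in Theorem \ref{t:max}{\rm (c)}, then $b(G)\leqs5$.
\end{lem}

\begin{proof}
In the first two cases we check that the sum of $\fpr(x)^5$ over the elements $x\in G$ of prime order is less than $1$, so that some five points form a base. We use Theorem \ref{t:lls}(i) for root elements and for graph automorphisms with centralizer $F_4$. We use \eqref{e:ab} for the other involutions, and again for the elements of odd order, noting that those in $H$ lie in ${\rm soc}(H)\leqs G_0$.

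For $F_4(2)$, classes of the last two kinds have size greater than $2^{22}$ and $2^{29}$, respectively. Also $H$ has fewer than $2^{15}$ involutions and $|{\rm L}_4(3)|<2^{23}$. So the sum is less than
\[
139230/13^5+2^{-13}+2^{-1}<1.
\]
For ${}^2E_6(2)$ there are fewer than $2^{27}$ elements of the first kind, and the corresponding class sizes exceed $2^{31}$ and $2^{41}$. The group $\Omega_7(3).2$ has fewer than $2^{20}$ involutions and $|\Omega_7(3)|<1.1\cdot2^{32}$. So the sum is less than
\[
2^{27}/57^5+2^{-24}+1.1^5/16<1.
\]

Finally, let ${\rm soc}(H)={\rm Fi}_{22}$. As $|\Omega|$ is even and $H$ fixes only one point, $H$ has an orbit of odd length greater than $1$. The stabilizer in $H$ of a point of this orbit lies in a maximal subgroup $L$ of odd index, which is core-free in $H$. By \cite{BOW}, every faithful primitive action of $H$ has base size at most $4$, apart from the one of even degree $3510$. So four $H$-conjugates of $L$ intersect trivially, and $b(G)\leqs 1+4$.
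\end{proof}

We have now shown that $b(G)\leqs5$ in every case of Theorem \ref{t:max}. Together with Theorem \ref{t:bls}, Propositions \ref{p:lower} and \ref{p:p16}, and the results for non-exceptional socles quoted in Section \ref{s:intro}, this proves Theorem \ref{t:main}.

\end{document}
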